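\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\theoremstyle{definition}
\newtheorem{algor}[propo]{Algorithm}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\cp}{\mathbin{\square}}

\title[Regular unit distance graphs]
{Regular unit distance graphs and $(n_k)$ configurations of unit circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lift complete bipartite graphs from a finite ring to periodic unit distance graphs in the plane.
For every $n\ge k^{C\log\log k}$ this leads to an $(n_k)$ configuration of unit circles and, if $nk$ is even, to $n$ points each of which is at distance one from exactly $k$ of the others. Earlier constructions need exponentially many points.
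We also show that the smallest square grid with a subset that is $k$-regular for some distance has side length $k^{\Theta(\log\log k)}$.
\end{abstract}

\maketitle

\section{Constructing unit distance graphs}

A subset $X$ of the plane $\CC$ defines a graph $G(X)$ in which two points are adjacent if and only if their distance is $1$. A finite graph is \emph{faithful} if it is isomorphic to some $G(X)$.
The easiest way to obtain faithful graphs with prescribed degrees is to take Cartesian products. But a product adds degrees and multiplies numbers of vertices, so products of small graphs have a size exponential in their degree.
Lattices, as used by Erd\H{o}s \cite{E46}, are far more economical. Their drawback is that the degrees in a finite piece drop near the boundary, and that one cannot even them out by deleting edges.

In this section we construct a periodic graph whose boundary can be repaired with a bounded number of products. The repair is done in Section \ref{sec:conf}, where we prove our main results, Theorems \ref{thm:main} and \ref{thm:grid}.
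We begin with a well known fact (see for example \cite{HP10}).

\begin{lemma}\label{lem:prod}
Paths, stars, and the triangle $K_3$ are faithful. Induced subgraphs, disjoint unions, and Cartesian products $G\cp H$ of faithful graphs are faithful.
\end{lemma}
\begin{proof}
For a star, put the leaves on a short arc of the unit circle. Of the other claims, only the last needs an argument. Let $X,Y\subseteq\CC$ be finite. If $x\ne x'$ in $X$ and $y\ne y'$ in $Y$, then $|(x-x')+\theta(y-y')|\in\{0,1\}$ for at most three $\theta$ with $|\theta|=1$. Hence $G(X+\theta Y)\cong G(X)\cp G(Y)$ for all but at most $3|X|^2|Y|^2$ such $\theta$.
\end{proof}

Let $r$ be a large integer, let $p_1<\dots<p_r$ be the first $r$ primes congruent to $1$ modulo $4$, and let $q=p_1\cdots p_r$. We have $p_r=O(r\log r)$ and thus $\log q=O(r\log r)$. Write $p_j=\pi_j\overline{\pi}_j$ in $\ZZ[\ii]$ and put
\[
U_e=\Big\{\prod_{j=1}^r(\pi_j/\overline{\pi}_j)^{e_j} \;:\; e_j\in\ZZ,\ |e_j|\le e\Big\},\qquad \Lambda=q^{-42}\,\ZZ[\ii].
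\]
The set $U_e$ consists of $(2e+1)^r$ unit vectors in $q^{-e}\ZZ[\ii]$. If $u\in\Lambda$ and $u\overline{u}=1$, then $u$ has opposite valuations at conjugate Gaussian primes. So the set of all unit vectors in $\Lambda$ is
\[
U=\{\pm1,\pm\ii\}\cdot U_{42}.
\]
Congruences are taken in the ring $\Oc=\ZZ[\ii,1/q]$, in which the elements of $U$ are invertible. Finally, let
\[
m=\lceil\sqrt r\,\rceil,\qquad \Delta=\tfrac14(p_1\cdots p_m)^{-14},\qquad \eta=\Delta^4/100,\qquad R=4/\eta .
\]
Notice that $1/\Delta$, $1/\eta$, and $R$ are all $e^{o(r)}$.

\begin{lemma}\label{lem:primes}
If $r$ is large enough, then there are distinct primes $a,b\in[14^r,2\cdot14^r]$ not dividing $q$, and $\sigma,\tau\in U_{14}$, such that
\begin{enumerate}
\item the elements of $U$ are pairwise incongruent modulo $ab$,
\item $\sigma\equiv1\pmod a$ and $\tau\equiv1\pmod b$,
\item the points $\sigma^{-1},1,\sigma$ have mutual distances at least $\Delta$, and so do $\tau^{-1},1,\tau$.
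\end{enumerate}
\end{lemma}
\begin{proof}
The set $\Pc$ of primes in this interval has $\Theta(14^r/r)$ elements, and none of them divides $q$. Let $1\ne w\in\{\pm1,\pm\ii\}\cdot U_{84}$. Then $q^{84}(w-1)$ is a nonzero Gaussian integer of absolute value at most $2q^{84}$, so it is divisible by only $O(\log r)$ primes of $\Pc$. In particular,
\begin{equation}\label{eq:few}
w\equiv1\pmod a\quad\text{for at most $r$ primes $a\in\Pc$.}
\end{equation}
Hence (1) fails for at most $4\cdot169^r r^2=o(|\Pc|^2)$ pairs $(a,b)$.

Call $(u,u')\in U_7\times U_7$ \emph{close} if $|u^2-u'^2|<2\Delta$. If two distinct elements of $U_7$ have the same exponents $e_{m+1},\dots,e_r$, then their squares have distance at least $(p_1\cdots p_m)^{-14}=4\Delta$. So there are at most $15^{2r-m}$ close pairs.
Call $a\in\Pc$ \emph{bad} if all pairs with $u\equiv u'\pmod a$ are close.
The equation $\xi_1^2+\xi_2^2=1$ has at most $2a$ solutions over $\FF_a$, so $U_7$ meets at most $2a$ residue classes modulo $a$. By Cauchy--Schwarz, the number of pairs with $u\equiv u'\pmod a$ and $u\ne u'$ is at least
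\[
\frac{15^{2r}}{2a}-15^r\ \ge\ \frac{15^{2r}}{8\cdot14^r}.
\]
By \eqref{eq:few} each pair is counted for at most $r$ primes. Thus there are at most $8r\cdot14^r\cdot15^{-m}=o(|\Pc|)$ bad primes.

Choose $a\ne b$ which satisfy (1) and are not bad. Let $\sigma=u/u'$ for a pair which is congruent modulo $a$ and not close. Then $|\sigma-\sigma^{-1}|=|\sigma^2-1|\ge2\Delta$, and therefore $|\sigma^{\pm1}-1|\ge\Delta$. Choose $\tau$ in the same way.
\end{proof}

Our periodic set is a union of a few orbits of the group of translations $ab\Lambda$:

\begin{algor}\label{alg}
{\tt Lift}$(r,\varepsilon,N)$

\noindent\emph{Lift a complete bipartite graph from $\Oc/ab\Oc$ to the plane.}

\noindent{\bf Input:} a large $r$, a real number $0<\varepsilon\le\eta/100$, an integer $1\le N\le\frac{\varepsilon}{28}\big(\frac{15}{14}\big)^r$.

\noindent{\bf Output:} an infinite graph $\Omega=G(X)$ with $X\subseteq\Lambda$.
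\begin{enumerate}
\item[\bf 1.] Choose $a,b,\sigma,\tau$ as in Lemma \ref{lem:primes}.
\item[\bf 2.] Choose a set $S_0$ of $N$ elements of $U_7$ which are congruent modulo $a$ and lie on an arc of length $\varepsilon$. Choose $T_0$ in the same way for $b$. Fix $s_0\in S_0$ and $t_0\in T_0$.
\item[\bf 3.] For $\alpha\in\{-1,0,1\}$ put $S_\alpha=\sigma^\alpha S_0$ and $T_\alpha=\tau^\alpha T_0$. Let $S=\bigcup S_\alpha$ and $T=\bigcup T_\alpha$.
\item[\bf 4.] Let $X$ be the union of the orbits
\[
X_s=st_0+ab\Lambda\quad(s\in S),\qquad X_t=s_0(t_0-t)+ab\Lambda\quad(t\in T).
\]
\end{enumerate}
\end{algor}

Step 2 is possible by the pigeonhole principle, because we need at most $4\cdot14^r$ residue classes and at most $7/\varepsilon$ arcs to cover $U_7$. Since $\varepsilon<\Delta$, the sets $S_\alpha$ are disjoint, and so are the $T_\alpha$.
We regard $S$ and $T$ as disjoint sets of labels and call them the two \emph{sides}. The sets $S_\alpha$ and $T_\alpha$ are the \emph{clusters} of \emph{type} $\alpha$. A vertex in $X_c$ has \emph{class} $c$, and we say that it lies on the side and in the cluster of $c$.

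\begin{propo}\label{prop:lift}
The $6N$ orbits $X_c$ are distinct. One can assign a number $\hat c\in\CC$ with $|\hat c|\le2$ to every class $c$, and a \emph{position} $x(v)\in\CC$ to every vertex $v$ of $\Omega$, such that the following holds.
\begin{enumerate}
\item There are no edges within a side. A vertex $v$ of class $c$ has exactly one neighbour in each class $d$ of the other side, and its position is $\hat c\hat d-x(v)$.
\item If $c,c'$ lie in the same cluster, then $|\hat c-\hat c'|\le\varepsilon$.
\item If $|x(v)|\le R$, then there is a type $\alpha$ such that $|x(w)|\le R-\eta$ for all neighbours $w$ of $v$ in the cluster of type $\alpha$ of the other side.
\item Every class contains a vertex with $|x(v)|\le1$, and at most $(3Rq^{42})^2$ vertices with $|x(v)|\le R$.
\end{enumerate}
\end{propo}
\begin{proof}
We have $S,T\subseteq U_{21}$, so $st\in U$ for all $s\in S$, $t\in T$. Moreover $s\equiv s_0\pmod a$ and $t\equiv t_0\pmod b$, whence $(s-s_0)(t-t_0)\in\Lambda\cap ab\Oc=ab\Lambda$. This means
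\begin{equation}\label{eq:diff}
X_s-X_t=st+ab\Lambda .
\end{equation}
By Lemma \ref{lem:primes}(1), $st$ is the only unit vector in this coset. As $st$ is invertible, the coset does not contain $0$. It follows that the orbits are distinct, and that $v\in X_s$ and $w\in X_t$ are adjacent if and only if $v-w=st$. The difference of two vertices on the same side is divisible by $a$ or by $b$, so it is not in $U$.

Let $A$ and $B$ be the centroids of the triangles $\{\sigma^\alpha s_0\}$ and $\{\tau^\alpha t_0\}$, and put
\[
\hat s=s-A,\qquad \hat t=t-B,\qquad x(v)=v-sB,\qquad x(w)=AB-At-w
\]
for $v\in X_s$ and $w\in X_t$. Then $v-w=st$ is equivalent to $x(v)+x(w)=\hat s\hat t$. Together with \eqref{eq:diff} this gives (1), and (2) is clear. The positions in a class form a translate of the square lattice $ab\Lambda$, whose mesh lies between $q^{-42}$ and $1$. This gives (4).

For (3), note that both triangles are inscribed in the unit circle and have sides at least $\Delta$. So their altitudes, and hence their widths in all directions, are at least $\Delta^2/2$. Assume that the class $c$ of $v$ is in $S$; the other case is the same. Each corner has distance at least $\Delta^2/3$ from the centroid, so $|\hat c|\ge\Delta^2/3-\varepsilon\ge\Delta^2/4$.
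Write $x=x(v)$, and let $\langle\cdot,\cdot\rangle$ be the Euclidean scalar product. The three numbers $\langle x,\hat c\,(\tau^\alpha t_0-B)\rangle$ have sum zero, and two of them differ by at least $|x||\hat c|\Delta^2/2$. So for some $\alpha$ this number is at least $|x|\Delta^4/24$. For all $t\in T_\alpha$ we get $\langle x,\hat c\hat t\rangle\ge(\Delta^4/24-2\varepsilon)|x|\ge4\eta|x|$, and by convexity in $|x|\in[0,R]$,
\[
|\hat c\hat t-x|^2\le|x|^2-8\eta|x|+16\le\max\{16,\,R^2-16\}\le(R-\eta)^2.\qedhere
\]
\end{proof}

\begin{remar}
\begin{enumerate}
\item The quotient of $\Omega$ by $ab\Lambda$ is $K_{3N,3N}$, although no graph $G(X)$ contains a $K_{2,3}$.
\item One cluster on each side would be enough for a periodic regular graph. We take three because of Proposition \ref{prop:lift}(3): from any vertex in the disc of radius $R$, the edges to one whole cluster lead well into this disc.
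\end{enumerate}
\end{remar}

\section{$(n_k)$ configurations of unit circles}\label{sec:conf}

An \emph{$(n_k)$ configuration of unit circles}, or isometric point-circle configuration, is a set of $n$ points and $n$ circles of radius $1$ such that exactly $k$ of the circles pass through each point and exactly $k$ of the points lie on each circle. A bipartite $k$-regular faithful graph with $2n$ vertices gives such a configuration: take one colour class as the points and the other as the centres. Let $p(k)$ be the least number of vertices of a (nonempty) $k$-regular faithful graph.

The following is known:
\begin{enumerate}
\item[\cite{H87}] The problem of determining $p(k)$ goes back to Harborth. Products of triangles and at most one edge show $p(k)\le3^{k/2}$ for even $k$ and $p(k)\le2\cdot3^{(k-1)/2}$ for odd $k$.
\item[\cite{GP14}] Configurations of unit circles arise from unit distance graphs. For instance, the $k$-cube gives an $(n_k)$ configuration with $n=2^{k-1}$.
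\item[\cite{SST84}] Any $n$ points determine $O(n^{4/3})$ unit distances, so $p(k)\ge ck^3$ for some $c>0$.
\item[\cite{E46}] A scaled square grid with $n$ points has average degree at least $n^{c/\log\log n}$.
\item[\cite{ABG26}] A construction due to OpenAI gives average degree $n^{c}$ for infinitely many $n$.
\end{enumerate}
The graphs in the last two items have regular subgraphs of large degree, see \cite{CJMM24}. But these subgraphs need not be induced, and the omitted edges are still unit distances. We know of no earlier upper bound for $p(k)$ which is subexponential in $k$. We prove:

\begin{theor}\label{thm:main}
There is a constant $C$ such that for all $k\ge3$ and $n\ge k^{C\log\log k}$:
\begin{enumerate}
\item There exist $n$ points in the plane, each at distance $1$ from exactly $k$ of the others, if and only if $nk$ is even.
\item There exists an $(n_k)$ configuration of unit circles.
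\end{enumerate}
\end{theor}

So the degree $n^{c/\log\log n}$ of Erd\H{o}s is reached, with a smaller $c$, by exactly regular sets. For the size of a grid containing such a set, the exponent has the right order. Let $g(k)$ be the least $M$ such that $G(\lambda X)$ is $k$-regular for some nonempty $X\subseteq\{1,\dots,M\}^2$ and some $\lambda>0$.

\begin{theor}\label{thm:grid}
We have $g(k)=k^{\Theta(\log\log k)}$ as $k\to\infty$.
\end{theor}

\subsection{Degrees $k-3,\dots,k$}

We take many finite pieces of $\Omega$, indexed by the vertices of another finite piece $H$. A vertex near the boundary of one piece gets its missing neighbours in adjacent pieces. Each new neighbour needs $k-1$ further edges, and these end in the interior of its piece. We give the pieces slightly different radii, so that no interior vertex receives more than three such edges.

\begin{propo}\label{prop:almost}
For $k\ge4$ there is a nonempty bipartite faithful graph with $k^{O(\log\log k)}$ vertices whose degrees all lie in $\{k-3,\dots,k\}$.
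\end{propo}
\begin{proof}
Let $\Omega$ be the output of Algorithm \ref{alg} for
\[
r=\lceil C_1\log k\rceil,\qquad \varepsilon=\frac{\eta}{100k^2},\qquad N=18k^3 .
\]
Since $\eta=e^{-o(r)}$, this input is admissible if the constant $C_1$ is large enough.

\emph{The graph $H$.}
Select $3k(k-1)$ classes in each of the six clusters, and number all selected classes by $h=1,\dots,J$, where $J=18k(k-1)$. Give each number $h$ a \emph{tag}
\[
(\alpha_h,l_h)\in\{-1,0,1\}\times\{1,\dots,k-1\}
\]
in such a way that every tag occurs exactly $k$ times in every cluster. Let $H$ be the subgraph of $\Omega$ induced by the vertices $y$ of the selected classes with $|x(y)|\le R$. A vertex $y$ of $H$ inherits the number $h(y)$ and the tag of its class. By Proposition \ref{prop:lift}(1) and (3):
\begin{enumerate}
\item[(H1)] The neighbours of a vertex of $H$ have distinct numbers.
\item[(H2)] Every vertex of $H$ has at least $k$ neighbours in $H$ with any given tag.
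\end{enumerate}

\emph{The pieces.}
For each $h$ choose a set $P_h=\{c_{h,1},\dots,c_{h,k-1}\}$ of $k-1$ classes in the cluster of type $\alpha_h$ on the side of the class numbered $h$. Choose also a set $L_h$ of $k-3$ classes in the cluster of type $\alpha_h$ on the other side. As $Jk\le N$, we may take these $2J$ sets pairwise disjoint. Put $R_h=R-4\varepsilon h$. Then
\begin{equation}\label{eq:radii}
R-\eta\le R_h-2\varepsilon\qquad\text{for all } h.
\end{equation}
For each vertex $y$ of $H$ we define a finite set $F_y$ of vertices of $\Omega$. It consists of points, centres, and patches. Let $h=h(y)$.

The \emph{points} of $F_y$ are the vertices $v$ with class in $P_h$ and $|x(v)|\le R_h$. Such a point is \emph{inner} if $|x(v)|\le R_h-2\varepsilon$, and \emph{outer} otherwise.

The \emph{centres} of $F_y$ are the vertices with class in $L_h$ whose $k-1$ neighbours with classes in $P_h$ are all points of $F_y$. A point is adjacent to at most $k-3$ centres. An inner point $v$ of class $c$ is adjacent to exactly $k-3$ centres. Indeed, going from $v$ to a class $d\in L_h$ and back to a class $c'\in P_h$ leads to the position $x(v)+(\hat c'-\hat c)\hat d$, and $|(\hat c'-\hat c)\hat d|\le2\varepsilon$.

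After defining all points and centres, we do the following for every $y$ and every outer point $v$ of $F_y$. Let $c_{h,l}$ be the class of $v$, let $j$ be the number of centres of $F_y$ adjacent to $v$, and let $\alpha$ be a type for $v$ as in Proposition \ref{prop:lift}(3). By (H2) we may choose $k-j$ neighbours $y'$ of $y$ with tag $(\alpha,l)$. We add $v$ to each of these sets $F_{y'}$ and call it a \emph{patch} of $F_{y'}$ \emph{coming from} $y$. The set $P_{h(y')}$ lies in the cluster of type $\alpha$ on the side opposite to $v$. So by \eqref{eq:radii}, the $k-1$ neighbours of $v$ with classes in $P_{h(y')}$ are inner points of $F_{y'}$.

Let $\Gamma$ be the subgraph of $\Omega\cp H$ induced by $\{(v,y):v\in F_y\}$. It is bipartite. It only involves vertices of $\Omega$ with $|x(v)|\le R$, so it is faithful by Lemma \ref{lem:prod}. By Proposition \ref{prop:lift}(4) it is nonempty, and its number of vertices is at most
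\[
(6N)^2(3Rq^{42})^4=e^{O(r\log r)}=k^{O(\log\log k)}.
\]

\emph{The degrees.}
The points of $F_y$ lie on the side of $y$, its centres and patches on the other side. So an edge within $F_y$ joins a point to a centre or a patch. Every centre and every patch lies on exactly $k-1$ such edges.

Every other edge of $\Gamma$ joins $(v,y)$ and $(v,y')$, where $y,y'$ are adjacent in $H$. We may assume that $v$ lies on the side of $y$. Then $v$ is a point of $F_y$ and has its class in $P_{h(y)}$. Since the sets $P_h$ and $L_h$ are pairwise disjoint, $v$ is a patch of $F_{y'}$ coming from a neighbour of $y'$ with number $h(y)$. By (H1) this neighbour is $y$. Thus the edges between different pieces are precisely those which join a patch to the outer point for which it was made, and each patch lies on exactly one of them.

It follows that centres have degree $k-1$, and that patches and outer points have degree $k$. It remains to see that an inner point $w$ of $F_{y'}$ is adjacent to at most three patches of $F_{y'}$. Let $d$ be the class of $w$ and $(\alpha,l)$ the tag of $y'$. All patches of $F_{y'}$ coming from the neighbour with number $h$ have class $c_{h,l}$. So $w$ is adjacent to at most one of them, and if there is one, then
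\begin{equation}\label{eq:annulus}
R_h-2\varepsilon<|\hat c_{h,l}\,\hat d-x(w)|\le R_h .
\end{equation}
Suppose that \eqref{eq:annulus} holds for the numbers $h<h'$ of two neighbours of $y'$. Since $R_{h'}\le R_h-4\varepsilon$, the two absolute values differ by more than $2\varepsilon$. By Proposition \ref{prop:lift}(2), the classes $c_{h,l}$ and $c_{h',l}$ lie in different clusters. They lie on the same side, and a side has only three clusters. Hence \eqref{eq:annulus} holds for at most three neighbours of $y'$.
\end{proof}

\subsection{Degree $k$}

A bounded defect is easy to remove. The next step imitates the familiar way of joining $k$ copies of a configuration of lines by new lines, see \cite{G09}.

\begin{propo}\label{prop:regular}
For $k\ge3$ there is a nonempty bipartite $k$-regular faithful graph $\Gamma_0$ with $n_0=k^{O(\log\log k)}$ vertices.
\end{propo}
\begin{proof}
For $k=3$ take the cube. Let $k\ge4$, let $\Gamma$ be a bipartite faithful graph, and let $D$ be an independent set in $\Gamma$. Write $o$ for the central vertex of the star $K_{1,k}$. Consider the subgraph of $\Gamma\cp K_{1,k}$ induced by all $(v,\ell)$ with $\ell$ a leaf, and all $(v,o)$ with $v\in D$. It is bipartite and faithful, and at most $k+1$ times as large as $\Gamma$. Each $(v,o)$ has degree $k$. The degree of $(v,\ell)$ is $\deg v+1$ if $v\in D$, and $\deg v$ otherwise.

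Start with the graph of Proposition \ref{prop:almost}. Apply this operation three times, each time taking for $D$ the vertices of degree less than $k$ which descend from the first colour class. Then do the same for the second colour class. The result is $k$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
For $k\ge4$, the graph $\Gamma_0$ is an induced subgraph of a product of eight graphs: two finite parts of $\Omega$ and six stars. We may realize the stars by $0$ and $k$ elements of $S_0$. Then all eight factors are given by subsets of $\Lambda$ with diameter $O(R)$ and $k^{O(\log\log k)}$ elements. In the proof of Lemma \ref{lem:prod} we may take $\theta=(j+\ii)/(j-\ii)$ for some integer $1\le j\le3|X|^2|Y|^2+1$, and $(j^2+1)\theta\in\ZZ[\ii]$. After seven products we obtain a realization of $\Gamma_0$ with diameter $O(R)$ whose coordinates are rational with a common denominator $k^{O(\log\log k)}$. This proves the upper bound.

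Conversely, let $X\subseteq\{1,\dots,M\}^2$ be nonempty and $G(\lambda X)$ be $k$-regular. Then $\lambda^{-2}$ is an integer less than $2M^2$ with at least $k$ representations as a sum of two squares. The number of representations is at most four times the number of divisors, so $\log k=O(\log M/\log\log M)$ by the divisor bound \cite[Theorems 278 and 317]{HW}. Since $M^2>k$, we get $\log M\ge c\log k\log\log k$ for some $c>0$ and all large $k$.
\end{proof}

\subsection{Even $n$}

Fix $\Gamma_0$ and $n_0$ as in Proposition \ref{prop:regular}. Notice that $n_0$ is even. This one graph suffices to make any faithful graph regular.

\begin{propo}\label{prop:extend}
Let $G$ be a faithful graph with $\nu$ vertices, $e$ edges, and maximal degree at most $k$. Then $G$ is an induced subgraph of a $k$-regular faithful graph with
\[
(k\nu-2e)\,n_0+2e\ \le\ k\nu n_0
\]
vertices, which is bipartite if $G$ is.
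\end{propo}
\begin{proof}
Let $\Gamma$ be $\Gamma_0$ with one vertex deleted, and let $D$ be the set of the $k$ neighbours of this vertex. Then $D$ is independent. Let $K$ be a star with central vertex $o$ and $k\nu-2e$ leaves. Distribute the leaves among the vertices of $G$ so that $v$ gets $k-\deg v$ of them. Take the subgraph of $G\cp\Gamma\cp K$ induced by
\[
\{(v,w,o):w\in D\}\ \cup\ \{(v,w,\ell):\ell\text{ is a leaf given to }v\}.
\]
A vertex $(v,w,o)$ has $\deg v$ neighbours in the first direction, none in the second, and $k-\deg v$ in the third. A vertex $(v,w,\ell)$ has none in the first direction. In the other two it has $k-1$ and $1$ if $w\in D$, and $k$ and $0$ otherwise. The number of vertices is $k\nu+(k\nu-2e)(n_0-1)$, and for fixed $w\in D$ the vertices $(v,w,o)$ induce a copy of $G$.
\end{proof}

Now let $n\ge kn_0^2$ be even. Choose $0\le e<n_0/2$ with $2e\equiv n\pmod{n_0}$, and apply Proposition \ref{prop:extend} to a path with $e$ edges. The number of vertices of the result is at most $n$ and congruent to $n$ modulo $n_0$. Adding disjoint copies of $\Gamma_0$, we get a bipartite $k$-regular faithful graph with $n$ vertices. This proves Theorem \ref{thm:main}(1) for even $n$. Applied to $2n$, it proves Theorem \ref{thm:main}(2) for all $n$.

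\subsection{Odd $n$}

A $k$-regular graph with $n$ vertices has $nk/2$ edges, so for odd $n$ we need $k$ to be even. By the previous subsection, it is then enough to find one $k$-regular faithful graph whose number of vertices is odd and $k^{O(\log\log k)}$.

For $k=2$ we have $K_3$. Let $k\ge6$ and $k\equiv2\pmod4$. Let $G$ be the subgraph of the cube $\{0,1\}^{k+1}$ induced by the vectors of weight $1$ and $2$. It is faithful, and these vectors have degree $k$ and $2$ respectively. Extend $G$ by Proposition \ref{prop:extend} to a $k$-regular graph, which has an even number of vertices, and then delete the $k+1$ vectors of weight $1$. All their neighbours were in $G$. So in the remaining graph $\Gamma$, the vectors of weight $2$ form an independent set $D$ of vertices of degree $k-2$, and all other vertices have degree $k$. Both $|D|=\binom{k+1}{2}$ and the number $|\Gamma|$ of vertices are odd.

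Let $K_3$ have the vertices $1,2,3$, and take the subgraph of $\Gamma\cp\Gamma\cp\Gamma\cp K_3$ induced by
\[
\{(w_1,w_2,w_3,j)\;:\;w_l\in D\text{ for both }l\ne j\}.
\]
The degree of $(w_1,w_2,w_3,j)$ is $\deg w_j+2$ if $w_j\in D$, and $\deg w_j$ otherwise. So this graph is $k$-regular, and it has the odd number $3|\Gamma||D|^2=k^{O(1)}n_0$ of vertices.

If $4$ divides $k$, take the product of $K_3$ and the graph for $k-2$. This completes the proof of Theorem \ref{thm:main}.

\begin{remar}
\begin{enumerate}
\item We do not require the graphs and configurations in Theorem \ref{thm:main} to be connected, and we made no attempt to optimize $C$.
\item We have $ck^3\le p(k)\le k^{O(\log\log k)}$, but we do not know whether $p(k)$ is bounded by a polynomial. By Theorem \ref{thm:grid}, sets of polynomial size cannot be found in grids of polynomial size. The number fields of \cite{ABG26} are a natural place to look for them. However, the proof of Proposition \ref{prop:almost} needs a boundary layer which is a tiny fraction of each piece, and we could not arrange this with polynomially many points in a lattice whose rank is of order $\log k$.
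\end{enumerate}
\end{remar}

\end{document}
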